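\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,bottom=2.9cm,top=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[A characterization of $L^p$-operator algebras]{An intrinsic characterization of $L^p$-operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L10, 46L07; Secondary 47A20, 46B04}
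\keywords{$L^p$-operator algebra, $p$-operator space, Blecher--Ruan--Sinclair theorem, maximal dilation, Arveson extension theorem}

\begin{abstract}
For $p\in(1,\infty)$, we characterize algebras of operators on $L^p$-spaces by their matrix norms. Our main result is an $L^p$-version of the Blecher--Ruan--Sinclair theorem. Let $A$ be an algebra with a $p$-operator space structure and a contractive approximate identity. Then $A$ has a $p$-completely isometric representation on an $L^p$-space if and only if every inequality $\|xy\|\le\|x\beta\|\,\|\gamma y\|$, with $\beta$ and $\gamma$ scalar matrices, that holds for all scalar matrices $x,y$ also holds for all matrices $x,y$ over $A$. We deduce intrinsic characterizations for algebras without approximate identity, and for Banach algebras without matrix norms. This solves a problem of Gardella and Lupini. The proof uses a theory of maximal dilations on subquotients of $L^p$-spaces. The same method shows that Arveson's extension theorem and Stinespring's dilation theorem hold for unital $p$-completely contractive maps into $\B(L^p)$. As applications, we show that ranges of unital $p$-completely contractive projections on $L^p$-operator algebras are again $L^p$-operator algebras, and we construct injective envelopes.
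\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $L^p$-operator algebra is an algebra of bounded operators on an $L^p$-space. Convolution algebras of locally compact groups are the classical examples \cite{Herz}. Many others have been studied since Phillips introduced the $L^p$-analogs of the Cuntz algebras \cite{Phillips}, including the algebras of \'etale groupoids defined by Gardella and Lupini \cite{GL}; see also \cite{BP,CGT}. A matrix over such an algebra acts on a direct sum of $L^p$-spaces, and therefore has a natural norm.

When $p=2$, these matrix norms make it possible to recognize an operator algebra without exhibiting a Hilbert space. By the theorem of Blecher, Ruan, and Sinclair \cite{BRS}, an algebra with an operator space structure and a unit of norm one is an operator algebra precisely when $\|xy\|\le\|x\|\,\|y\|$ for all matrices $x$ and $y$. Much of the general theory of nonselfadjoint operator algebras rests on this result and on the extension and dilation theorems of Arveson \cite{Arveson} and Stinespring \cite{Stinespring}; see the monograph \cite{BLM}.

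For $p\ne2$, the same axioms describe a larger class. Building on work of Pisier \cite{Pisier}, Le Merdy proved that they characterize the unital algebras acting on \emph{quotients of subspaces} of $L^p$-spaces \cite{LeMerdy}. Junge obtained related results for \emph{subspaces} of $L^p$-spaces \cite{Junge}, and Daws characterized the linear spaces of operators on $L^p$-spaces in terms of their biduals \cite{Daws}. The case of algebras acting on $L^p$-spaces themselves has remained open. Farah and Phillips observed that, for model-theoretic reasons, this class must be defined by some family of universal inequalities, and Gardella and Lupini asked for an explicit one \cite[Section 8 and Problem 8.1]{GL}. One difficulty is that the class is not closed under quotients \cite{GT}. Another is that the usual constructions of representations pass to subspaces and quotients, and these operations do not preserve $L^p$-spaces.

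In this paper, we solve the problem for every $p\in(1,\infty)$. Call two scalar matrices $\beta$ and $\gamma$ a \emph{H\"older pair} if
\[
|st|\le\|s\beta\|_{p'}\,\|\gamma t\|_p
\]
for every scalar row $s$ and every scalar column $t$. Let $A$ be an algebra with a $p$-operator space structure and a unit of norm one. We prove that $A$ is an $L^p$-operator algebra if and only if
\[
\|xy\|\le\|x\beta\|\,\|\gamma y\|
\]
for all H\"older pairs $(\beta,\gamma)$ and all matrices $x,y$ over $A$ (Theorem~\ref{thm:main}). For $p=2$ this condition is equivalent to submultiplicativity, and one recovers the Blecher--Ruan--Sinclair theorem. The unit can be replaced with a contractive approximate identity, but it cannot simply be omitted, even when $p=2$. For arbitrary algebras, with or without matrix norms, we obtain a characterization by iterating the inequality in the unitization (Theorem~\ref{thm:general}).

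H\"older pairs come from Kwapie\'n's description of the operators that factor through an $L^p$-space \cite{Kwapien}. A Hahn--Banach argument, in the style of Pietsch domination and of \cite{Pisier}, turns the inequality above into Kwapie\'n's condition for a map between two $A$-modules. This does not yet give a representation, because $A$ does not act on the intermediate $L^p$-space. We therefore construct modules that split off from all of their dilations. For such a module it is the identity map that satisfies Kwapie\'n's condition, so the module itself is an $L^p$-space. These modules are the analogs of the maximal representations of Agler \cite{Agler}, Muhly and Solel \cite{MS}, and Dritschel and McCullough \cite{DM}. Since orthogonal projections are not available, we allow dilations to be implemented by nonlinear maps, and we recover linearity from maximality and strict convexity.

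The method also applies to linear maps. Lee showed that the Arveson--Wittstock extension theorem fails for $p$-operator spaces \cite{Lee}. We prove that, nevertheless, a \emph{unital} $p$-completely contractive map from a subspace of an $L^p$-operator algebra into $\B(L^p)$ always extends to the whole algebra, and is the compression of a representation on an $L^p$-space (Theorem~\ref{thm:Arveson}). We then obtain $L^p$-versions of the theorems of Choi and Effros \cite{CE} and Hamana \cite{Hamana}. The algebras in these two theorems come with no evident representation, and our characterization is what provides one.

\subsection{Notation}\label{subsec:notation}

We fix $p\in(1,\infty)$ and write $p'$ for the conjugate exponent. Scalars are complex. The dual of a Banach space $E$ is denoted by $E'$, and the algebra of bounded operators on $E$ by $\B(E)$. Dual pairings are bilinear. Elements of $E^n$ are columns and carry the $\ell^p$-norm. Elements of $(E')^n$ are rows and carry the $\ell^{p'}$-norm, and $\langle v,u\rangle=\sum_k\langle v_k,u_k\rangle$. Matrices act on columns from the left and on rows from the right. Scalar matrices are normed as operators between $\ell^p$-spaces, and $M_{m,n}(\B(E))$ is normed as $\B(E^n,E^m)$. We use Young's inequality in the form
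\begin{equation}\label{eq:Young}
ab=\inf_{\tau>0}\Big(\frac{(\tau a)^p}{p}+\frac{(b/\tau)^{p'}}{p'}\Big)\qquad\text{for }a,b\ge0.
\end{equation}

An \emph{$L^p$-space} is a Banach space isometric to $L^p(\mu)$ for some measure $\mu$. We need three classical facts.
\begin{itemize}
\item[(L1)] Ultraproducts of $L^p$-spaces are $L^p$-spaces \cite{Heinrich}.
\item[(L2)] The range of a contractive projection on an $L^p$-space is an $L^p$-space \cite{Ando,BL}. Hence a reflexive space $E$ is an $L^p$-space whenever there are an $L^p$-space $Y$ and linear contractions $U\colon E\to Y$ and $V\colon E'\to Y'$ with $\langle U\xi,V\eta\rangle=\langle\xi,\eta\rangle$. Indeed, $UV'$ is then a contractive projection onto an isometric copy of $E$.
\item[(L3)] If $p<2$ and $f,g\in L^p(\mu)$, then $\|f+g\|^p+\|f-g\|^p\le2\|f\|^p+2\|g\|^p$, with equality if and only if $fg=0$ \cite{Lamperti}.
\end{itemize}

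An \emph{$\SQ_p$-space} is a Banach space isometric to a quotient of a closed subspace of an $L^p$-space. Such spaces are uniformly convex, with a modulus depending only on $p$, and their duals are $\SQ_{p'}$-spaces. If $E$ is an $\SQ_p$-space and $\xi\in E$, there is thus a unique $J\xi\in E'$ with
\[
\langle\xi,J\xi\rangle=\|\xi\|^p=\|J\xi\|^{p'},
\]
and $J\colon E\to E'$ is a bijection. On $L^p(\mu)$ one has $Jf=|f|^{p-2}\overline f$.

\section{\texorpdfstring{$p$}{p}-operator algebras and H\"older pairs}

\subsection{Background on \texorpdfstring{$p$}{p}-operator algebras}

A \emph{$p$-operator space} is a vector space $W$ with norms on the spaces $M_{m,n}(W)$ such that
\[
\|x\oplus y\|=\max\{\|x\|,\|y\|\}\qquad\text{and}\qquad\|\alpha x\beta\|\le\|\alpha\|\,\|x\|\,\|\beta\|
\]
for matrices $x,y$ over $W$ and scalar matrices $\alpha,\beta$; see \cite{Daws}. We do not assume completeness, which plays no role. A linear map is \emph{$p$-completely contractive} (respectively, \emph{$p$-completely isometric}) if it is contractive (respectively, isometric) on matrices of every size.

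\begin{definition}
A \emph{$p$-operator algebra} is an algebra $A$ with a $p$-operator space structure such that $\|xy\|\le\|x\|\,\|y\|$ for all matrices $x,y$ over $A$ of compatible sizes. It is \emph{unital} if it has a unit of norm one. It is an \emph{$L^p$-operator algebra} if there is a $p$-completely isometric homomorphism $A\to\B(X)$ for some $L^p$-space $X$.
\end{definition}

\begin{remark}\label{rem:separable}
If $A$ is separable, then every separable subset of $X$ lies in a separable closed $A$-invariant sublattice, which is again an $L^p$-space. In this case $X$ can be chosen to be separable, as is required in \cite{GL}.
\end{remark}

\begin{definition}
Let $A$ be a unital $p$-operator algebra. A \emph{module} over $A$ is a Banach space $E$ with a unital $p$-completely contractive homomorphism $A\to\B(E)$. We call $E$ \emph{norming} if this homomorphism is $p$-completely isometric.
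\end{definition}

We will use the following two known results.

\begin{theorem}[Kwapie\'n \cite{Kwapien}; see also \cite{Hernandez}]\label{thm:SQ}
A Banach space $E$ is an $\SQ_p$-space if and only if $\|\alpha v\|\le\|\alpha\|\,\|v\|$ for all $n$, all $\alpha\in M_n(\C)$, and all $v\in E^n$.
\end{theorem}

\begin{theorem}[Le Merdy \cite{LeMerdy}]\label{thm:LeMerdy}
Every unital $p$-operator algebra has a norming module.
\end{theorem}

A subspace of $A$ is \emph{unital} if it contains the unit. If such a subspace admits a unital $p$-completely contractive map into $\B(X)$, then $X$ is an $\SQ_p$-space by Theorem~\ref{thm:SQ}. In particular, modules and their duals are uniformly convex and reflexive.

The opposite algebra of $A$, with matrices normed by transposition, is a unital $p'$-operator algebra. We call its modules \emph{right modules} over $A$. Taking duals exchanges modules and right modules, so every statement about modules has a dual version.

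Modules will be constructed from seminorms. For a set $I$, let $\mathcal L_I$ and $\mathcal R_I$ be the algebraic free left and right $A$-modules with basis $(e_k)_{k\in I}$. Given seminorms $N$ on $\mathcal L_I$ and $N'$ on $\mathcal R_I$, a column $v\in\mathcal L_I^n$, and a row $u\in\mathcal R_I^n$, set
\[
N(v)^p=\sum_kN(v_k)^p\qquad\text{and}\qquad N'(u)^{p'}=\sum_kN'(u_k)^{p'}.
\]
We say that $N$, respectively $N'$, is \emph{admissible} if $N(yv)\le\|y\|N(v)$, respectively $N'(ux)\le N'(u)\|x\|$, for all such $v,u$ and all matrices $x,y$ over $A$. The Hausdorff completion is then a module, respectively a right module. Admissibility is preserved by pointwise limits, and the functions $N^p$ with $N$ admissible form a convex cone. Moreover,
\begin{equation}\label{eq:bound}
N\Big(\sum_ka_ke_k\Big)\le\sum_k\|a_k\|N(e_k).
\end{equation}
The same remarks apply to $N'$, with exponent $p'$.

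\subsection{H\"older pairs}

\begin{definition}\label{def:Holder}
A \emph{H\"older pair} of size $k$ consists of matrices $\beta\in M_{k,m}(\C)$ and $\gamma\in M_{l,k}(\C)$ such that
\[
|st|\le\|s\beta\|_{p'}\,\|\gamma t\|_p\qquad\text{for all }s\in M_{1,k}(\C)\text{ and }t\in M_{k,1}(\C).
\]
An algebra $A$ with a $p$-operator space structure satisfies the \emph{H\"older axiom} if
\begin{equation}\label{eq:H}
\|xy\|\le\|x\beta\|\,\|\gamma y\|\tag{H}
\end{equation}
for every H\"older pair $(\beta,\gamma)$, of size $k$ say, every matrix $x$ over $A$ with $k$ columns, and every matrix $y$ over $A$ with $k$ rows.
\end{definition}

The pair $(1_k,1_k)$ of identity matrices is a H\"older pair, so the H\"older axiom implies submultiplicativity. By H\"older's inequality, the direct sum $(\beta_1\oplus\beta_2,\gamma_1\oplus\gamma_2)$ of two H\"older pairs is a H\"older pair.

\begin{remark}
Each instance of \eqref{eq:H} says that the supremum of $\|xy\|-\|x\beta\|\,\|\gamma y\|$ over two unit balls is zero. The H\"older axiom therefore has the form asked for in \cite[Section 8]{GL}. When $p=2$, the contractive bilinear form $(s\beta,\gamma t)\mapsto st$ extends to the ambient Hilbert spaces. There is then a contraction $\theta$ with $\beta\theta\gamma=1_k$, and \eqref{eq:H} follows from submultiplicativity.
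\end{remark}

\begin{proposition}\label{prop:necessary}
Every $L^p$-operator algebra satisfies the H\"older axiom.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be matrices over $\B(L^p(\mu))$. Let $\xi$ be a column over $L^p(\mu)$ and let $\eta$ be a row over $L^{p'}(\mu)$, both of norm one. Set $v=y\xi$ and $u=\eta x$. Then
\[
|\langle xy\xi,\eta\rangle|=\Big|\int u(\omega)v(\omega)\,d\mu(\omega)\Big|
\le\int\|u(\omega)\beta\|_{p'}\|\gamma v(\omega)\|_p\,d\mu(\omega)
\le\|\eta x\beta\|\,\|\gamma y\xi\|,
\]
and the last term is at most $\|x\beta\|\,\|\gamma y\|$.
\end{proof}

\subsection{Recognizing \texorpdfstring{$L^p$}{Lp}-spaces}

The next statement is a form of Kwapie\'n's criterion for factorization through $L^p$ \cite{Kwapien}, applied to an identity map. We include a proof of the version that we need.

\begin{proposition}\label{prop:Kwapien}
Let $E$ be a reflexive Banach space. Suppose that
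\[
|\langle v,u\rangle|\le\|u\beta\|\,\|\gamma v\|
\]
for every $k$, every H\"older pair $(\beta,\gamma)$ of size $k$, and all $v\in E^k$ and $u\in(E')^k$. Then $E$ is an $L^p$-space.
\end{proposition}

\begin{proof}
Fix finite sets $S\subseteq E$ and $S'\subseteq E'$, and fix $\varepsilon>0$. Choose linearly independent tuples $v\in E^k$ and $u\in(E')^k$ of the same length, whose spans contain $S$ and $S'$. Enlarge $S$ and $S'$ so that they contain the entries of $v$ and $u$. Write $S=\{c_1v,\dots,c_lv\}$ and $S'=\{ud_1,\dots,ud_m\}$, with scalar rows $c_a$ and scalar columns $d_b$.

Let $\mathcal C\subseteq\R^l\times\R^m\times M_k(\C)$ be the convex cone generated by $\R_+^l\times\R_+^m\times\{0\}$ and the points
\[
\big((|c_at|^p)_a,\ (|sd_b|^{p'})_b,\ ts\big),\qquad s\in M_{1,k}(\C),\ t\in M_{k,1}(\C).
\]
Let $G$ be the matrix with entries $G_{qr}=\langle v_q,u_r\rangle$. We claim that
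\[
z=\big((\|c_av\|^p)_a,\ (\|ud_b\|^{p'})_b,\ G\big)
\]
lies in the closure of $\mathcal C$. If not, separation gives $\lambda_a,\mu_b\ge0$ and $\alpha\in M_k(\C)$ such that
\begin{align*}
\re(s\alpha t)&\le\frac1p\sum_a\lambda_a|c_at|^p+\frac1{p'}\sum_b\mu_b|sd_b|^{p'}\qquad\text{for all }s,t,\\
\re\tr(\alpha G)&>\frac1p\sum_a\lambda_a\|c_av\|^p+\frac1{p'}\sum_b\mu_b\|ud_b\|^{p'}.
\end{align*}
The coordinate vectors occur among the $c_a$ and the $d_b$. Hence both inequalities persist when $\alpha,\lambda_a,\mu_b$ are replaced with $\alpha+\delta1_k,\lambda_a+\delta,\mu_b+\delta$ for small $\delta>0$, and we may assume that $\alpha$ is invertible. Let $\gamma$ be the matrix with rows $\lambda_a^{1/p}c_a$, and let $\beta$ be the matrix with columns $\mu_b^{1/p'}d_b$. Rescaling $s$ and $t$ in the first inequality and using \eqref{eq:Young}, we get $|s\alpha t|\le\|s\beta\|_{p'}\|\gamma t\|_p$. Thus $(\alpha^{-1}\beta,\gamma)$ is a H\"older pair. The hypothesis gives
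\[
|\tr(\alpha G)|=|\langle v,u\alpha\rangle|\le\|u\beta\|\,\|\gamma v\|\le\frac1p\|\gamma v\|^p+\frac1{p'}\|u\beta\|^{p'},
\]
which contradicts the second inequality. This proves the claim.

Take a point of $\mathcal C$ close to $z$. After absorbing positive coefficients into $s$ and $t$, it is the sum of the generators given by finitely many pairs $(s_n,t_n)$ and of an element of $\R_+^l\times\R_+^m\times\{0\}$. Define linear maps on the spans of $v$ and $u$ by $U(cv)=(ct_n)_n\in\ell^p$ and $V(ud)=(s_nd)_n\in\ell^{p'}$. If the point is close enough to $z$, then
\[
\|U\xi\|\le\|\xi\|+\varepsilon,\qquad\|V\eta\|\le\|\eta\|+\varepsilon,\qquad|\langle U\xi,V\eta\rangle-\langle\xi,\eta\rangle|\le\varepsilon
\]
for $\xi\in S$ and $\eta\in S'$. Pass to the limit along a cofinal ultrafilter on the triples $(S,S',\varepsilon)$. This gives linear contractions $E\to Y$ and $E'\to Y'$ that preserve the pairing, where $Y$ is an ultrapower of $\ell^p$. The result follows from (L1) and (L2).
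\end{proof}

\begin{example}\label{ex:M2}
Let $E$ be a nonzero $\SQ_p$-space, and fix unit vectors $\xi_0\in E$ and $\eta_0\in E'$. Given $v\in E^k$ and $u\in(E')^k$, let $x$ be the row with entries $\langle\,\cdot\,,u_r\rangle\xi_0$, and let $y$ be the column with entries $\langle\,\cdot\,,\eta_0\rangle v_r$. Then $\|xy\|=|\langle v,u\rangle|$, $\|x\beta\|=\|u\beta\|$, and $\|\gamma y\|=\|\gamma v\|$. Hence the unital $p$-operator algebra $\B(E)$ satisfies the H\"older axiom if and only if $E$ is an $L^p$-space.

Now let $p\ne2$, and let $E$ be a two-dimensional Hilbert space. Gaussian variables give an isometry $\iota\colon E\to L^p[0,1]$ and, by duality, a quotient map $q\colon L^p[0,1]\to E$. The map $a\mapsto\iota aq$ is a linear $p$-complete isometry from $\B(E)$ into $\B(L^p[0,1])$, but $\B(E)$ is not an $L^p$-operator algebra. It is therefore not enough to combine Le Merdy's axioms with a characterization of the linear subspaces of $\B(L^p)$.
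\end{example}

\section{Dilations of modules}

Throughout this section, we fix a unital $p$-operator algebra $A$.

\subsection{Dilations}

\begin{definition}\label{def:dilation}
Let $W\subseteq A$ be a unital subspace, let $X$ be a Banach space, and let $\varphi\colon W\to\B(X)$ be unital and $p$-completely contractive. A \emph{dilation} of $\varphi$ is a triple $(F,i,j)$, where $F$ is a module over $A$, and $i\colon X\to F$ and $j\colon X'\to F'$ are functions such that
\[
\|i\xi\|=\|\xi\|,\qquad\|j\eta\|=\|\eta\|,\qquad\langle a\,i\xi,j\eta\rangle=\langle\varphi(a)\xi,\eta\rangle
\]
for all $\xi\in X$, $\eta\in X'$, and $a\in W$. A \emph{dilation of a module} $E$ is a dilation of the homomorphism $A\to\B(E)$.
\end{definition}

The functions $i$ and $j$ are \emph{not} assumed to be linear. For example, if $E$ is a quotient module of $F$, one can let $i\xi$ be the lift of $\xi$ of smallest norm. Both functions are injective, since they preserve the pairing. A dilation of a dilation of $\varphi$ is again a dilation of $\varphi$. Applying $i$ and $j$ entrywise shows that every dilation of a norming module is norming.

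\begin{lemma}\label{lem:dilation}
Let $(F,i,j)$ be a dilation of $\varphi\colon W\to\B(X)$. Then $jJ=Ji$. The following statements hold, and so do their duals, in which $i$ and $j$ are exchanged.
\begin{enumerate}
\item Suppose that $\zeta\in F$ and $\xi\in X$ satisfy $\langle\zeta,j\eta\rangle=\langle\xi,\eta\rangle$ for all $\eta\in X'$. Then $\|\zeta\|\ge\|\xi\|$, with equality only if $\zeta=i\xi$.
\item For $a_1,\dots,a_n\in W$ and $\xi_1,\dots,\xi_n\in X$, we have
\[
\Big\|\sum_ka_k\,i\xi_k\Big\|\ge\Big\|\sum_k\varphi(a_k)\xi_k\Big\|,
\]
with equality only if $\sum_ka_k\,i\xi_k=i\big(\sum_k\varphi(a_k)\xi_k\big)$.
\item If $i$ is linear on a dense subspace of $X$, then $i$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $jJ\xi$ has the properties that define $Ji\xi$, so $jJ=Ji$.

(1). We may assume that $\xi\ne0$. Choose a unit vector $\eta\in X'$ with $\langle\xi,\eta\rangle=\|\xi\|$. The unit functional $j\eta$ takes the value $\|\xi\|$ at both $\zeta$ and $i\xi$. This gives the inequality, and the case of equality follows from the strict convexity of $F$.

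(2). This is a special case of (1).

(3). The restriction of $i$ to the dense subspace extends to a linear isometry $\tilde\imath\colon X\to F$. By continuity, $\langle\tilde\imath\xi,j\eta\rangle=\langle\xi,\eta\rangle$ for all $\xi$ and $\eta$. Thus $\tilde\imath=i$ by (1).
\end{proof}

\subsection{Maximal modules}

\begin{definition}
A module $E$ is \emph{maximal} if, for every dilation $(F,i,j)$ of $E$, the functions $i$ and $j$ are $A$-linear.
\end{definition}

In that case $ij'$ is a contractive $A$-linear projection of $F$ onto a copy of $E$. To construct maximal modules, we first arrange that the linear relations among a given set of vectors survive in all further dilations.

\begin{lemma}\label{lem:step}
Every module $E$ has a dilation $(E^+,i,j)$ with the following property. For every dilation $(F,i_1,j_1)$ of $E^+$, all $a_1,\dots,a_n\in A$, and all $\xi_1,\dots,\xi_n\in E$, we have
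\[
\sum_ka_k\,i_1i\xi_k=i_1\Big(\sum_ka_k\,i\xi_k\Big).
\]
\end{lemma}

\begin{proof}
Let $q\colon\mathcal L_E\to E$ be the $A$-linear map with $q(e_\xi)=\xi$. Consider the set $\mathcal K$ of admissible seminorms $N$ on $\mathcal L_E$ such that $N\ge\|q(\cdot)\|$ and $N(e_\xi)=\|\xi\|$ for all $\xi\in E$. It contains $\|q(\cdot)\|$. By \eqref{eq:bound}, the pointwise supremum of a chain in $\mathcal K$ is finite, and it belongs to $\mathcal K$. Zorn's lemma gives a maximal element $N$ of $\mathcal K$.

Let $E^+$ be the Hausdorff completion of $(\mathcal L_E,N)$. The map $q$ induces a contraction $E^+\to E$. Set $i\xi=e_\xi$ and $j\eta=\eta\circ q$. Then $(E^+,i,j)$ is a dilation of $E$.

Given a dilation $(F,i_1,j_1)$ of $E^+$, define an admissible seminorm on $\mathcal L_E$ by
\[
N_1\Big(\sum_ka_ke_{\xi_k}\Big)=\Big\|\sum_ka_k\,i_1i\xi_k\Big\|.
\]
Then $N_1(e_\xi)=\|\xi\|$, and $N_1\ge N$ by Lemma~\ref{lem:dilation}(2). Hence $N_1=N$ by maximality. The case of equality in Lemma~\ref{lem:dilation}(2) finishes the proof.
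\end{proof}

Applying the lemma to the right module $E'$ and taking duals, we also obtain a dilation $E^-$ of $E$ with the corresponding property for functionals in $E'$.

\begin{theorem}\label{thm:maximal}
Every module has a dilation that is maximal. In particular, $A$ has a maximal norming module.
\end{theorem}

\begin{proof}
Given a module $E_0$, set $E_{2n+1}=E_{2n}^+$ and $E_{2n+2}=E_{2n+1}^-$. Using the injections provided by these dilations, form the increasing unions of \emph{sets}
\[
D=\bigcup_nE_n\qquad\text{and}\qquad D^\circ=\bigcup_nE_n'.
\]
For $\xi\in D$, $\eta\in D^\circ$, and $a\in A$, the numbers $\|\xi\|$, $\|\eta\|$, and $\langle a\xi,\eta\rangle$ do not depend on the module $E_m$ in which they are computed.

Let $a_1,\dots,a_r\in A$ and $\xi_1,\dots,\xi_r\in E_{2n}$. For $m\ge2n+1$, the module $E_m$ is a dilation of $E_{2n}^+$. By Lemma~\ref{lem:step}, computing $\sum_ka_k\xi_k$ in $E_m$ gives the same element of $D$ for all such $m$. This defines operations on $D$, and any finite computation with them agrees with the one in $E_m$ for all large $m$. Hence $D$ is a normed left $A$-module on which $A$ acts $p$-completely contractively. In the same way, $D^\circ$ is a normed right $A$-module. The pairing between $D$ and $D^\circ$ is bilinear, it satisfies $\langle a\xi,\eta\rangle=\langle\xi,\eta a\rangle$, and each of the two spaces norms the other.

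The completion $E_\infty$ of $D$ is a module, so it is reflexive. The space $D^\circ$ embeds isometrically in $E_\infty'$ and separates the points of $E_\infty$. It is therefore dense in $E_\infty'$. With the inclusion maps, $E_\infty$ is a dilation of each $E_n$.

We claim that $E_\infty$ is maximal. Let $(F,i,j)$ be a dilation of $E_\infty$. By restricting $i$ and $j$, we see that $F$ is a dilation of each $E_{2n}^+$. Lemma~\ref{lem:step} shows that $i$ is $A$-linear on $D$. Dually, $j$ is $A$-linear on $D^\circ$. By Lemma~\ref{lem:dilation}(3), both functions are linear isometries, and so they are $A$-linear everywhere. This proves the claim. The last assertion follows from Theorem~\ref{thm:LeMerdy}.
\end{proof}

\section{Representations on \texorpdfstring{$L^p$}{Lp}-spaces}

\subsection{The representation theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a unital $p$-operator algebra. The following are equivalent:
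\begin{enumerate}
\item $A$ is an $L^p$-operator algebra;
\item $A$ satisfies the H\"older axiom;
\item every maximal module over $A$ is an $L^p$-space;
\item there is a \emph{unital} $p$-completely isometric linear map from $A$ into $\B(X)$ for some $L^p$-space $X$.
\end{enumerate}
When these conditions hold, the representation in (1) can be chosen to be unital.
\end{theorem}

Example~\ref{ex:M2} shows that the word ``unital'' cannot be removed from (4). The proof of the theorem occupies the next two subsections.

\subsection{Domination}

The following proposition produces dilations. It is also the only place where the H\"older axiom enters the construction.

\begin{proposition}\label{prop:domination}
Let $W$ be a unital subspace of a unital $p$-operator algebra $A$, let $X$ be a Banach space, and let $\varphi\colon W\to\B(X)$ be unital and $p$-completely contractive. Then there are dilations $(E_1,i_1,j_1)$ and $(E_2,i_2,j_2)$ of $\varphi$, and an $A$-linear contraction $T\colon E_1\to E_2$ with $Ti_1=i_2$. If $A$ satisfies the H\"older axiom, they can be chosen so that
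\begin{equation}\label{eq:T}
|\langle Tv,u\rangle|\le\|u\beta\|\,\|\gamma v\|
\end{equation}
for every $k$, every H\"older pair $(\beta,\gamma)$ of size $k$, and all $v\in E_1^k$ and $u\in(E_2')^k$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the set of all H\"older pairs if $A$ satisfies the H\"older axiom, and the set of pairs $(1_k,1_k)$ otherwise. In both cases $\mathcal H$ is closed under direct sums, and \eqref{eq:H} holds for its elements.

Fix a finite set $I=\{\xi_1,\dots,\xi_n\}\subseteq X$, and put $\sigma=\sum_k\|\xi_k\|^p$. The functional
\[
[z_{kl}]\mapsto\sum_{k,l}\langle\varphi(z_{kl})\xi_l,J\xi_k\rangle
\]
on $M_n(W)$ has norm at most $\sigma$. Extend it to a functional $f$ on $M_n(A)$ of norm at most $\sigma$. Identify $\mathcal L_I$ with $M_{1,n}(A)$ and $\mathcal R_I$ with $M_{n,1}(A)$, and define a bilinear form on $\mathcal L_I\times\mathcal R_I$ by $\Lambda(a,b)=f(ba)$. For $c\in A$, $w\in W$, and $\xi,\zeta\in I$, we have
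\begin{equation}\label{eq:form}
\Lambda(ca,b)=\Lambda(a,bc)\qquad\text{and}\qquad\Lambda(we_\xi,e_\zeta)=\langle\varphi(w)\xi,J\zeta\rangle.
\end{equation}
A column in $\mathcal L_I^k$ is a matrix $y\in M_{k,n}(A)$, and a row in $\mathcal R_I^k$ is a matrix $x\in M_{n,k}(A)$. With these identifications, $\sum_r\Lambda(y_r,x_r)=f(xy)$.

Let $\mathcal K$ be the set of pairs of functions $(N^p,N'^{\,p'})$, where $N$ and $N'$ are admissible seminorms on $\mathcal L_I$ and $\mathcal R_I$ such that
\[
\sum_{\xi\in I}N(e_\xi)^p\le\sigma\qquad\text{and}\qquad\sum_{\xi\in I}N'(e_\xi)^{p'}\le\sigma.
\]
This set is convex, and by \eqref{eq:bound} it is compact for pointwise convergence. For $(\beta,\gamma)\in\mathcal H$ of size $k$, and for $x,y$ as above, consider the continuous affine function on $\mathcal K$ given by
\[
\Psi_{\beta,\gamma,x,y}=\frac1pN(\gamma y)^p+\frac1{p'}N'(x\beta)^{p'}-\re f(xy).
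\]
These functions form a convex cone. Indeed, to add two of them one takes the direct sum of the H\"older pairs and concatenates the matrices. To multiply one by $\tau>0$, one replaces $(x,y)$ with $(\tau^{1/p'}x,\tau^{1/p}y)$.

We claim that each of these functions has a nonnegative maximum. Let $E_0$ be a norming module. For $\zeta\in E_0^n$ and $\omega\in(E_0')^n$ with $\|\zeta\|^p=\|\omega\|^{p'}=\sigma$, the seminorms $N(a)=\|a\zeta\|$ and $N'(b)=\|\omega b\|$ define a point of $\mathcal K$. Taking the supremum over $\zeta$ and $\omega$, and using \eqref{eq:H}, we get
\[
\max_{\mathcal K}\Psi_{\beta,\gamma,x,y}
\ge\sigma\Big(\frac{\|\gamma y\|^p}{p}+\frac{\|x\beta\|^{p'}}{p'}-\|xy\|\Big)
\ge\sigma\big(\|x\beta\|\,\|\gamma y\|-\|xy\|\big)\ge0,
\]
as claimed.

It follows that there is a point of $\mathcal K$ at which all the functions are nonnegative. Otherwise, by compactness, finitely many of them would map $\mathcal K$ onto a compact convex set disjoint from the closed positive orthant. Separating the two sets would give a function in the cone that is negative on all of $\mathcal K$. Let $N$ and $N'$ be the seminorms at such a point. Rescaling $x$ and $y$ and using \eqref{eq:Young}, we obtain
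\begin{equation}\label{eq:dom}
\Big|\sum_r\Lambda(y_r,x_r)\Big|\le N'(x\beta)\,N(\gamma y)\qquad\text{for all }(\beta,\gamma)\in\mathcal H\text{ and all }x,y.
\end{equation}
In particular, $|\Lambda(a,b)|\le N(a)N'(b)$. For $\xi\in I$ this gives
\[
\|\xi\|^p=\Lambda(e_\xi,e_\xi)\le N(e_\xi)N'(e_\xi)\le\frac1pN(e_\xi)^p+\frac1{p'}N'(e_\xi)^{p'}.
\]
The left-hand sides add up to $\sigma$, and the right-hand sides add up to at most $\sigma$. Thus equality holds throughout, and the case of equality in Young's inequality gives
\begin{equation}\label{eq:tight}
N(e_\xi)=\|\xi\|\qquad\text{and}\qquad N'(e_\xi)=\|J\xi\|.
\end{equation}

Now let $I$ vary, and take pointwise limits along a cofinal ultrafilter on the finite subsets of $X$. These limits exist by \eqref{eq:bound}, \eqref{eq:dom}, and \eqref{eq:tight}. We obtain admissible seminorms $N$ on $\mathcal L_X$ and $N'$ on $\mathcal R_X$, and a bilinear form $\Lambda$ on $\mathcal L_X\times\mathcal R_X$, which still satisfy \eqref{eq:form}, \eqref{eq:dom}, and \eqref{eq:tight}.

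Let $E_1$ and $R$ be the Hausdorff completions of $(\mathcal L_X,N)$ and $(\mathcal R_X,N')$. Set $E_2=R'$, so that $E_2'=R$. The form $\Lambda$ defines an $A$-linear contraction $T\colon E_1\to E_2$, and \eqref{eq:T} holds for $(\beta,\gamma)\in\mathcal H$. Define
\[
i_1\xi=e_\xi\in E_1,\qquad j_2(J\xi)=e_\xi\in R,\qquad i_2=Ti_1,\qquad j_1=T'j_2.
\]
By \eqref{eq:form}, we have
\[
\langle w\,i_1\xi,j_1\eta\rangle=\langle w\,i_2\xi,j_2\eta\rangle=\langle\varphi(w)\xi,\eta\rangle
\]
for all $w\in W$, $\xi\in X$, and $\eta\in X'$. The functions $i_1$ and $j_2$ preserve norms by \eqref{eq:tight}. Hence $i_2$ and $j_1$ do not increase norms, and taking $w=1$ and $\eta=J\xi$ shows that they preserve them.
\end{proof}

\subsection{Proof of the representation theorem}

We need one more lemma in order to treat condition (4).

\begin{lemma}\label{lem:isometry}
Let $\theta\colon A\to B$ be a unital $p$-completely isometric linear map between unital $p$-operator algebras, and let $E$ be a maximal module over $A$. Then there are a maximal module $Y$ over $B$, and linear isometries $i\colon E\to Y$ and $j\colon E'\to Y'$ that preserve the pairing, such that $\theta(a)\,i\xi=i(a\xi)$ for all $a\in A$ and $\xi\in E$.
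\end{lemma}

\begin{proof}
Consider the map $\theta(A)\to\B(E)$ that sends $\theta(a)$ to the action of $a$. By Proposition~\ref{prop:domination} and Theorem~\ref{thm:maximal}, it has a dilation $(Y,i,j)$ in which $Y$ is a maximal module over $B$. Next, consider the map $A\to\B(Y)$ that sends $a$ to the action of $\theta(a)$. It has a dilation $(F,i_1,j_1)$ in which $F$ is a module over $A$. Then $(F,i_1i,j_1j)$ is a dilation of $E$, so $i_1i$ is an $A$-linear isometry. Lemma~\ref{lem:dilation}(2), applied to $(F,i_1,j_1)$, gives
\[
\Big\|\sum_k\theta(a_k)\,i\xi_k\Big\|\le\Big\|\sum_ka_k\,i_1i\xi_k\Big\|=\Big\|\sum_ka_k\xi_k\Big\|.
\]
The same lemma, applied to $(Y,i,j)$, now shows that $\sum_k\theta(a_k)\,i\xi_k=i(\sum_ka_k\xi_k)$. In particular, $i$ is linear. The dual argument shows that $j$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
That (1) implies (2) is Proposition~\ref{prop:necessary}.

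Assume (2), and let $E$ be a maximal module. Apply Proposition~\ref{prop:domination} to the homomorphism $A\to\B(E)$. By maximality, $i_1$ and $j_2$ are linear isometries. Let $(\beta,\gamma)$ be a H\"older pair of size $k$, let $v\in E^k$, and let $u\in(E')^k$. Then \eqref{eq:T} gives
\[
|\langle v,u\rangle|=|\langle Ti_1v,j_2u\rangle|\le\|(j_2u)\beta\|\,\|\gamma(i_1v)\|=\|u\beta\|\,\|\gamma v\|.
\]
By Proposition~\ref{prop:Kwapien}, $E$ is an $L^p$-space. This proves (3).

If (3) holds, then a maximal norming module, which exists by Theorem~\ref{thm:maximal}, provides a unital $p$-completely isometric representation on an $L^p$-space. This gives (1), (4), and the last assertion.

Finally, assume (4), and let $E$ be a maximal module. Apply Lemma~\ref{lem:isometry} with $B=\B(X)$. We have already shown that (1) implies (3), so $Y$ is an $L^p$-space. By (L2), $E$ is an $L^p$-space as well, and (3) holds.
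\end{proof}

Lemma~\ref{lem:isometry} also shows that the unit and the matrix norms determine the product.

\begin{corollary}\label{cor:BanachStone}
Every unital $p$-completely isometric linear bijection $\theta\colon A\to B$ between unital $p$-operator algebras is multiplicative.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:isometry} to a maximal norming module $E$. Given $a,b\in A$, set $c=\theta^{-1}(\theta(a)\theta(b))$. Then $i(c\xi)=\theta(a)\theta(b)\,i\xi=i(ab\xi)$ for all $\xi\in E$, so $c=ab$.
\end{proof}

\subsection{Algebras without a unit}

We write $\widetilde A=A\oplus\C1$ for the algebraic unitization of an algebra $A$.

\begin{remark}\label{rem:seminorms}
Suppose that a unital algebra carries matrix \emph{seminorms} that satisfy the $p$-operator space axioms and \eqref{eq:H}, and that the unit has seminorm one. The elements of seminorm zero form an ideal, and a matrix has seminorm zero exactly when its entries do. Theorem~\ref{thm:main}, applied to the quotient, shows that the seminorms are induced by a representation on an $L^p$-space.
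\end{remark}

\begin{theorem}\label{thm:cai}
A $p$-operator algebra $A$ with a contractive approximate identity is an $L^p$-operator algebra if and only if it satisfies the H\"older axiom.
\end{theorem}

\begin{proof}
We only need to prove sufficiency, and we may assume that $A\ne0$. Let $(e_t)$ be a contractive approximate identity. For a matrix $z$ over $\widetilde A$, let $|z|$ be the supremum of $\|zc\|$ over the contractive matrices $c$ over $A$. Then $\|ze_t\|\le|z|$, where $e_t$ multiplies each entry. Moreover, $\|zc\|=\lim_t\|(ze_t)c\|\le\liminf_t\|ze_t\|$ for every such $c$. Therefore $|z|=\lim_t\|ze_t\|$.

This formula shows that the seminorms $|\cdot|$ satisfy the $p$-operator space axioms and extend the norms of $A$. Clearly $|1|=1$. For a H\"older pair $(\beta,\gamma)$ and matrices $x,y$ over $\widetilde A$, we have
\[
\|xye_t\|=\lim_s\|(xe_s)(ye_t)\|\le\lim_s\|x\beta e_s\|\,\|\gamma ye_t\|\le|x\beta|\,|\gamma y|.
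\]
The result follows from Remark~\ref{rem:seminorms}.
\end{proof}

The approximate identity cannot be dispensed with, for any value of $p$.

\begin{example}\label{ex:nonunital}
Let $A$ be the space of diagonal operators on the two-dimensional $\ell^p$-space, and let $f$ be the normalized trace. Give $A$ the product $a\cdot b=f(a)b$. Since $a\mapsto f(a)1$ is $p$-completely contractive, this product satisfies \eqref{eq:H}. Suppose that it has an isometric representation on an $L^p$-space. Let $P$ and $Q$ be the images of $\mathrm{diag}(1,1)$ and $\mathrm{diag}(1,-1)$. Then $P^2=P$, $QP=0$, $\|P\|=\|Q\|=1$, and $\|P+Q\|=2$. Choose unit vectors $\xi_n$ with $\|P\xi_n\|\to1$ and $\|Q\xi_n\|\to1$. Since $\|\xi_n+P\xi_n\|\ge2\|P\xi_n\|$, uniform convexity gives $\xi_n-P\xi_n\to0$. Then $Q\xi_n\to0$, which is a contradiction.
\end{example}

In general, one has to apply the H\"older axiom repeatedly in the unitization.

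\begin{definition}
Let $\mathcal S$ be a set of matrices over an algebra $A$. The \emph{H\"older hull} of $\mathcal S$ is the smallest set $\widehat{\mathcal S}$ of matrices over $\widetilde A$ such that:
\begin{enumerate}
\item $\widehat{\mathcal S}$ contains $\mathcal S$ and all contractive scalar matrices;
\item $\widehat{\mathcal S}$ is closed under direct sums;
\item if $(\beta,\gamma)$ is a H\"older pair and $x\beta,\gamma y\in\widehat{\mathcal S}$, then $xy\in\widehat{\mathcal S}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:general}
Let $A$ be a normed algebra, not necessarily with an approximate identity.
\begin{enumerate}
\item Suppose that $A$ is a $p$-operator algebra, and let $\mathcal S$ be the set of contractive matrices over $A$. Then $A$ is an $L^p$-operator algebra if and only if every matrix over $A$ that belongs to $\widehat{\mathcal S}$ is contractive.
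\item Let $\mathcal S$ be the closed unit ball of $A$. Then $A$ has an isometric representation on an $L^p$-space if and only if $\widehat{\mathcal S}\cap A=\mathcal S$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat both parts together. Let $\pi$ be a representation of $A$ on an $L^p$-space that sends $\mathcal S$ to contractions, and extend it unitally to $\widetilde A$. By Proposition~\ref{prop:necessary}, $\pi$ sends $\widehat{\mathcal S}$ to contractions. This proves that the conditions are necessary.

For the converse, note that $\widehat{\mathcal S}$ is closed under products. For $0\le\tau\le1$ and matrices $x,y$ of the same size, we have
\[
\tau x+(1-\tau)y=\begin{bmatrix}\tau^{1/p'}1&(1-\tau)^{1/p'}1\end{bmatrix}
\begin{bmatrix}x&0\\0&y\end{bmatrix}
\begin{bmatrix}\tau^{1/p}1\\(1-\tau)^{1/p}1\end{bmatrix},
\]
and the outer factors are scalar contractions. Hence $\widehat{\mathcal S}\cap M_{m,n}(\widetilde A)$ is absolutely convex. It also spans $M_{m,n}(\widetilde A)$, so its Minkowski functional $|\cdot|$ is a seminorm. The closure properties of $\widehat{\mathcal S}$ give the $p$-operator space axioms and \eqref{eq:H} for these seminorms. The first paragraph, applied to the zero representation of $A$ on $\C$, shows that $|1|=1$. By Remark~\ref{rem:seminorms}, the seminorms $|\cdot|$ are induced by a representation on an $L^p$-space. The condition in (1) says that they agree with the given norms on matrices over $A$, and the condition in (2) says that $|a|=\|a\|$ for all $a\in A$.
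\end{proof}

\section{Unital maps on \texorpdfstring{$L^p$}{Lp}-operator algebras}

\subsection{Extension and dilation}

The following is the $L^p$-version of the theorems of Arveson and Stinespring.

\begin{theorem}\label{thm:Arveson}
Let $W$ be a unital subspace of a unital $L^p$-operator algebra $A$, let $X$ be an $L^p$-space, and let $\varphi\colon W\to\B(X)$ be unital and $p$-completely contractive. Then there are an $L^p$-space $Y$, a unital $p$-completely contractive homomorphism $\pi\colon A\to\B(Y)$, a linear isometry $i\colon X\to Y$, and a linear contraction $P\colon Y\to X$ such that
\[
\varphi(a)=P\pi(a)i\qquad\text{for all }a\in W.
\]
In particular, $\varphi$ extends to a unital $p$-completely contractive map $A\to\B(X)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:domination} and Theorem~\ref{thm:maximal}, $\varphi$ has a dilation $(Y,i,j)$ with $Y$ maximal. By Theorem~\ref{thm:main}, $Y$ is an $L^p$-space. It is enough to show that $i$ and $j$ are linear, since we can then take $P=j'$. If $p=2$, the identity $jJ=Ji$ shows that $i$ preserves inner products. Thus $i$ is linear, and so is $j=JiJ^{-1}$.

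Suppose that $p<2$, and let $\xi_1,\dots,\xi_n\in X$ have disjoint supports. For $k\ne l$, Lemma~\ref{lem:dilation}(2) gives
\[
\|i\xi_k\pm i\xi_l\|^p\ge\|\xi_k\pm\xi_l\|^p=\|i\xi_k\|^p+\|i\xi_l\|^p.
\]
By (L3), the functions $i\xi_1,\dots,i\xi_n$ have disjoint supports. Hence equality holds in Lemma~\ref{lem:dilation}(2) for all scalar coefficients, and $i$ is linear on the span of the $\xi_k$. The functions $jJ\xi_k=Ji\xi_k$ also have disjoint supports, so $j$ is linear on the span of the $J\xi_k$. Taking the $\xi_k$ to be characteristic functions, we conclude that $i$ and $j$ are linear on the integrable simple functions. They are therefore linear, by Lemma~\ref{lem:dilation}(3).

For $p>2$, use the same argument with $X'$, $Y'$, $j$, and $p'$ in place of $X$, $Y$, $i$, and $p$.
\end{proof}

\begin{remark}
Let $G$ be an \'etale groupoid as in \cite{GL}, with compact unit space, and let $X$ be a separable $L^p$-space. Theorem~\ref{thm:Arveson} and Remark~\ref{rem:separable} can be combined with the disintegration theorem of \cite{GL}. They show that every unital $p$-completely contractive linear map $F^p(G)\to\B(X)$ is a compression of the integrated form of a representation of $G$ on an $L^p$-bundle.
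\end{remark}

\subsection{Ranges of projections}

For $p=2$, the next result goes back to Choi and Effros \cite{CE}; see \cite{BLM} for nonselfadjoint algebras. In our proof, uniform convexity replaces the Schwarz inequality.

\begin{theorem}\label{thm:CE}
Let $A$ be a unital $L^p$-operator algebra, and let $\Phi\colon A\to A$ be a unital $p$-completely contractive linear map with $\Phi^2=\Phi$. Then
\[
\Phi(aw)=\Phi(\Phi(a)w)\qquad\text{and}\qquad\Phi(wa)=\Phi(w\Phi(a))
\]
for all $a\in A$ and $w\in\Phi(A)$. Moreover, $\Phi(A)$ is a unital $L^p$-operator algebra for the matrix norms inherited from $A$ and the product $w_1\circ w_2=\Phi(w_1w_2)$.
\end{theorem}

\begin{proof}
Let $E_0$ be a norming module. Using Proposition~\ref{prop:domination}, choose recursively a dilation $(E_{n+1},i_n,j_n)$ of the map $A\to\B(E_n)$ that sends $b$ to the action of $\Phi(b)$. Fix $\xi_0\in E_0$ and $\eta_0\in E_0'$, and set $\xi_{n+1}=i_n\xi_n$ and $\eta_{n+1}=j_n\eta_n$. Since $\Phi^2=\Phi$, we have
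\[
\langle b\xi_n,\eta_n\rangle=\langle\Phi(b)\xi_0,\eta_0\rangle\qquad\text{for all }b\in A\text{ and }n\ge1.
\]

Let $w\in\Phi(A)$. By Lemma~\ref{lem:dilation}(2), the bounded sequence $(\|w\xi_n\|)_n$ is nondecreasing, so it converges. By Lemma~\ref{lem:dilation}(1), the midpoint of $w\xi_{n+1}$ and $i_n(w\xi_n)$ has norm at least $\|w\xi_n\|$. Since the spaces $E_n$ have a common modulus of convexity, it follows that $\|w\xi_{n+1}-i_n(w\xi_n)\|\to0$. On the other hand, for $n\ge1$ we have
\begin{align*}
\langle aw\xi_{n+1},\eta_{n+1}\rangle&=\langle\Phi(aw)\xi_0,\eta_0\rangle,\\
\langle a\,i_n(w\xi_n),\eta_{n+1}\rangle&=\langle\Phi(a)w\xi_n,\eta_n\rangle=\langle\Phi(\Phi(a)w)\xi_0,\eta_0\rangle.
\end{align*}
Letting $n\to\infty$ gives the first identity. The second one is dual to it.

These identities show that both $(w_1\circ w_2)\circ w_3$ and $w_1\circ(w_2\circ w_3)$ are equal to $\Phi(w_1w_2w_3)$. Thus $\Phi(A)$ is an associative algebra with unit $1$. For a H\"older pair $(\beta,\gamma)$ and matrices $x,y$ over $\Phi(A)$, we have $\|x\circ y\|\le\|xy\|\le\|x\beta\|\,\|\gamma y\|$. Theorem~\ref{thm:main} finishes the proof.
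\end{proof}

\subsection{Injective envelopes}

Consider the category whose objects are the unital subspaces of the algebras $\B(X)$, for $X$ a nonzero $L^p$-space, and whose morphisms are the unital $p$-completely contractive maps. An object $Z$ is \emph{injective} if, for objects $W_0\subseteq W_1$, every morphism $W_0\to Z$ extends to $W_1$. An \emph{injective envelope} of $W$ is an injective object containing $W$ such that the identity is its only endomorphism fixing $W$ pointwise.

\begin{corollary}
Every object $W$ has an injective envelope $I(W)$. It carries a unique product, with unit $1$, that makes it an $L^p$-operator algebra. This algebra is unique up to a $p$-completely isometric isomorphism fixing $W$. If $W$ is a unital subalgebra of $\B(X)$, then it is a subalgebra of $I(W)$.
\end{corollary}

\begin{proof}
We follow Sinclair's proof \cite{Sinclair} of Hamana's theorem. Let $W\subseteq\B(X)$, and let $\Sigma$ be the semigroup of endomorphisms of the object $\B(X)$ that fix $W$ pointwise. It is convex, and it is compact for pointwise convergence in the weak operator topology. Right multiplications in $\Sigma$ are continuous and affine. Choose a minimal nonempty closed left ideal $L$, and let $\Psi\in L$. Then $L=\Sigma\Psi$ is convex. By the Markov--Kakutani theorem, the closed left ideal $\{\Phi\in L:\Phi\Psi=\Phi\}$ is nonempty, so it equals $L$. Since $\Psi\in L$ was arbitrary, any $\Phi\in L$ satisfies $\Phi\Theta\Phi=\Phi$ for all $\Theta\in\Sigma$. In particular, $\Phi^2=\Phi$.

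Let $I(W)$ be the range of such a $\Phi$. It is injective because $\B(X)$ is injective, by Theorem~\ref{thm:Arveson}. If $\theta$ is an endomorphism of $I(W)$ fixing $W$, then $\theta\Phi=\Phi(\theta\Phi)\Phi=\Phi$, so $\theta$ is the identity. The product is given by Theorem~\ref{thm:CE}, and it extends the product of $W$ when $W$ is a subalgebra. Given two injective envelopes, the identity of $W$ extends to morphisms between them in both directions, and these must be mutually inverse. The remaining assertions follow from Corollary~\ref{cor:BanachStone}.
\end{proof}

\section{Concluding remarks and outlook}

The H\"older axiom indicates why $L^p$-operator algebras behave badly under quotients. To verify submultiplicativity in a quotient, one lifts $x$ and $y$ almost isometrically. To verify \eqref{eq:H}, one would like almost isometric lifts of $x\beta$ and $\gamma y$ that are again of the form $\tilde x\beta$ and $\gamma\tilde y$. For $p=2$, arbitrary lifts can be corrected by scalar orthogonal projections. For $p\ne2$, the example in \cite{GT} shows that suitable lifts need not exist.

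Proposition~\ref{prop:necessary} remains true for $p=1$. Our proof of the converse, however, uses strict convexity and reflexivity throughout.

\begin{problem}
Does the H\"older axiom characterize the unital $L^1$-operator algebras?
\end{problem}

The injective envelope associates a canonical $L^p$-operator algebra with every unital space of operators on an $L^p$-space. It would be interesting to compute it for the algebras studied in \cite{GL}.

\begin{problem}
Let $G$ be an \'etale groupoid with compact unit space. Describe $I(F^p_{\mathrm{red}}(G))$ in terms of $G$.
\end{problem}

\end{document}
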